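\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\lam}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Von Neumann's inequality for commuting matrices]
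{Von Neumann's inequality for commuting matrices
in arbitrarily many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_n$ be the best constant in von Neumann's inequality on the unit
ball for commuting row contractions of $n\times n$ matrices, the number
of variables being unrestricted. Hartz, Richter and Shalit showed that
$C_n$ is finite, with an upper bound that is at least exponential in $n$
and a lower bound that is a power of $n$. We show that the growth is
neither exponential nor polynomial: $\log C_n$ lies between constant
multiples of $\log n\,\log\log n$ and $(\log n)^{10}$. The proof uses
finite-dimensional functional models in the Arveson space. We also show
that a bound depending on $n$ alone holds on every convex domain, and in
particular on polydisks of all dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

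Let $\D$ be the unit disk, let $\B^d$ be the Euclidean unit ball of
$\C^d$, and write $\|f\|_\Omega$ for the supremum of $|f|$ over a set
$\Omega$. We abbreviate $\|f\|_{\B^d}$ to $\|f\|_\infty$. In one variable
the supremum norm controls the functional calculus of every contraction,
by the following classical result \cite{vN}.

\begin{theorem}\label{T:vN}
If $T$ is a contraction on a Hilbert space and $p$ is a polynomial, then
$\|p(T)\|\le\|p\|_{\D}$.
\end{theorem}

On the ball the role of a contraction is played by a \emph{commuting row
contraction}, that is, a commuting tuple $T=(T_1,\dots,T_d)$ with
$T_1T_1^*+\dots+T_dT_d^*\le I$. The role of the Hardy space is played by
the Arveson (or Drury--Arveson) space $\cH(k_d)$, whose reproducing kernel
is $k_d(\lam,\zeta)=(1-\langle\lam,\zeta\rangle)^{-1}$. The monomials are
orthogonal in this space and $\|\lam^\alpha\|^2=\alpha!/|\alpha|!$. The
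contractive multipliers of $\cH(k_d)$ form the Schur class $\cS_d$.

Drury \cite{Dr} and Arveson \cite{Ar} showed that the supremum of
$\|p(T)\|$ over all commuting row contractions is the multiplier norm of
$p$, and that for $d\ge2$ this norm is not dominated by any constant
multiple of $\|p\|_\infty$. For matrices of a fixed size, however, a
version of Theorem \ref{T:vN} survives.

\begin{definition}\label{D:Cn}
We let $C_n$ be the least constant such that
$\|p(T)\|\le C_n\|p\|_\infty$ for every $d$, every commuting row
contraction $T$ consisting of $d$ matrices of size at most $n\times n$, and
every polynomial $p$ in $d$ variables.
\end{definition}

Hartz, Richter and Shalit \cite{HRS} proved that $C_n<\infty$. They move
an eigenvalue to the origin, solve the Gleason problem in
$H^\infty(\B^d)$, and pass to a smaller matrix. A factor is lost at each
of the $n-1$ steps, so the resulting bound is at least exponential in $n$.
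Their lower bound is a fixed power of $n$. This leaves open whether $C_n$
grows polynomially, exponentially, or at some intermediate rate. Our main
result shows that the last alternative is the true one. Throughout, $c$
denotes a positive absolute constant which may change from one occurrence
to the next.

\begin{theorem}\label{T:main}
For all $n\ge2$,
\begin{equation}\label{upper}
C_n\le\exp\bigl(c\,(\log n)^{10}\bigr).
\end{equation}
On the other hand, $C_n\ge\nu^{\nu/2}$ whenever $n\ge4^\nu$ with $\nu$ a
positive integer. In particular, $C_n$ is not bounded by any power of $n$.
\end{theorem}

Recently Kiri \cite{Kiri} gave sufficient conditions for an inequality of
the same kind on a noncommutative operator ball. In his examples the
constant has the form $(2dK_\Omega)^{n-1}$, and so it depends on the
domain and on $d$. Our second result, which is more elementary, needs no
hypothesis beyond convexity and removes both dependences. Recall that the
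\emph{joint numerical range} of $T$ is the set
$$
\mathcal W(T)=\{(\langle T_1x,x\rangle,\dots,\langle T_dx,x\rangle)\colon
\|x\|=1\}.
$$

\begin{theorem}\label{T:convex}
Let $\Omega\subset\C^d$ be open and convex, and let $T$ be a commuting
$d$-tuple of $n\times n$ matrices with $\mathcal W(T)\subset\Omega$. Then
$$
\|f(T)\|\le(24n^5)^{n-1}\,\|f\|_\Omega
\quad\text{for all}\quad f\in H^\infty(\Omega).
$$
\end{theorem}

The hypothesis holds for commuting strict contractions with
$\Omega=\D^d$. Thus von Neumann's inequality on the polydisk, which fails
for $d\ge3$ \cite{Va}, holds for $n\times n$ matrices up to a constant
independent of $d$; we know of no earlier bound of this kind. More
generally, the hypothesis holds for a commuting tuple in any operator ball
$\{T\colon\|\sum Q_j\otimes T_j\|<1\}$, with $\Omega$ the scalar level of
that ball. For $d=1$ the constant can be taken independent of $n$, by
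Crouzeix's theorem \cite{Cr}.

Our approach to Theorem \ref{T:main} has parallels in the work of Ball,
Bolotnikov and Fang \cite{BBF}. They identify the state space of a
realization with the range of the observability operator
\begin{equation}\label{obs}
x\mapsto C(I-\lam_1A_1-\dots-\lam_dA_d)^{-1}x .
\end{equation}
On this range the state operators become a \emph{contractive solution of
the Gleason problem}:
\begin{equation}\label{gleason}
h(\lam)-h(0)=\sum_{j=1}^d\lam_j(A_jh)(\lam),\qquad
\sum_{j=1}^d\|A_jh\|^2\le\|h\|^2-|h(0)|^2 .
\end{equation}
They then trace the nonuniqueness of the input operator to an
\emph{overlapping space}, the space of linear relations among certain
products, here $\sum\lam_jh_j(\lam)\equiv0$. Both ideas have analogues here. Passing
from $T$ to the homogeneous parts of the functions \eqref{obs} gives a
class of finite-dimensional models which is stable under differentiation
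and under restriction to subspaces. Modulo the annihilator of such a
model, any sufficiently long list of products satisfies a linear relation.
We spend the resulting freedom on replacing a given polynomial by
polynomials in fewer variables.

Several other ingredients have precedents. Linear dependence among
subproducts underlies the method of rank concentration in polynomial
identity testing \cite{ASS,FSS}. The dimension of the space of partial
derivatives was introduced as a measure of complexity in \cite{NW}. The
splitting in the proof of Theorem \ref{T:homog} is suggested by finite
quantum de Finetti theorems \cite{CKMR}, and the induction over
eigenvalues in Section \ref{S:general} adapts that of \cite{HRS}.

There are four further sections. Section \ref{S:convex} proves Theorem
\ref{T:convex}, which also supplies an a priori bound needed later.
Section \ref{S:over} shows how to eliminate variables by means of linear
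relations. Section \ref{S:homog} treats homogeneous polynomials and ends
with the example that gives the lower bound. In Section \ref{S:general} we
complete the proof of \eqref{upper} and give applications to interpolation
and dilation.

\section{Convex domains}\label{S:convex}

A commuting tuple of matrices is simultaneously upper triangular in some
orthonormal basis. The $d$-tuples of corresponding diagonal entries are
its \emph{joint eigenvalues}, and they lie in $\mathcal W(T)$. We shall
use the following form of Auerbach's lemma three times.

\begin{lemma}\label{L:volume}
Let $u$ be a continuous map from a compact space $K$ into a
finite-dimensional vector space, and let $s$ be the dimension of the span
of $u(K)$. Then there are points $x_1,\dots,x_s\in K$ and linear
functionals $\gamma_1,\dots,\gamma_s$ such that
$$
u(x)=\sum_{i=1}^s\gamma_i(u(x))\,u(x_i)\quad\text{and}\quad
|\gamma_i(u(x))|\le1\qquad(x\in K).
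$$
\end{lemma}

\begin{proof}
Choose the points to maximize $|\det(u(x_1),\dots,u(x_s))|$, computed in a
fixed basis of the span, and apply Cramer's rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:convex}]
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$ and
$\|f\|_\Omega\le1$. After shrinking and translating $\Omega$, we may assume
that it is bounded and that $0$ is a joint eigenvalue of $T$. Let $\cL$ be
the set of linear functionals $\varphi$ with $\re\varphi\le1$ on $\Omega$.
This set is compact and spans the dual of $\C^d$. By the separation
theorem,
\begin{equation}\label{polar}
\max_{\varphi\in\cL}\re\varphi(z)<1\quad\Longrightarrow\quad z\in\Omega .
\end{equation}
For $\varphi\in\cL$ put $\theta_\varphi=\varphi/(2-\varphi)$. Since
$\re\varphi(T)\le I$, the matrix $\theta_\varphi(T)$ is a contraction. Set
$\delta=1/(6n^4)$.

\emph{Case 1: $|\theta_\varphi(b)|\ge\delta$ for some $\varphi\in\cL$ and
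some joint eigenvalue $b$.} Let $E=\theta_\varphi(T)/\theta_\varphi(b)$.
Both $E$ and $I-E$ are singular and commute with $T$. Their ranges are
therefore proper invariant subspaces of $T$, to which the inductive
hypothesis applies. Hence
$$
\|f(T)\|\le(24n^5)^{n-2}\bigl(\|E\|+\|I-E\|\bigr)
\le(24n^5)^{n-2}\cdot\frac3\delta\le(24n^5)^{n-1}.
$$

\emph{Case 2: $|\theta_\varphi(b)|<\delta$ for all such $\varphi$ and
$b$.} In a triangularizing basis write $\theta_\varphi(T)=D+N$, where $D$
is diagonal and $N$ is strictly upper triangular. Then $\|D\|\le\delta$ and
$\|N\|\le1+\delta$. The finite Neumann series gives
$$
\|(I+D+N)^{-1}\|\le n\Bigl(\frac{1+\delta}{1-\delta}\Bigr)^n\le1.05\,n .
$$
Since $\varphi=2\theta_\varphi/(1+\theta_\varphi)$, the diagonal part of
$\varphi(T)$ has norm at most $3\delta$, and its strictly triangular part
has norm at most $3n$.

Apply Lemma \ref{L:volume} to the map $\varphi\mapsto\varphi(T)$ on $\cL$.
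We get matrices $F_i=\varphi_i(T)$, $i=1,\dots,s$, with $s\le n^2$. Each
map $\varphi\mapsto\gamma_i(\varphi(T))$ is linear, and so is evaluation at
some $v_i\in\C^d$. Thus
$$
T=\sum_{i=1}^sv_i\otimes F_i,\qquad
|\varphi(v_i)|\le1\quad(\varphi\in\cL).
$$
By \eqref{polar}, the function $g(w)=f(\sum w_iv_i)$ is holomorphic and
bounded by $1$ on the polydisk of radius $n^{-2}$. Its Taylor coefficients
therefore satisfy $|g_\alpha|\le n^{2|\alpha|}$, and
$f(T)=\sum g_\alpha F^\alpha$.

A product of upper triangular matrices vanishes if $n$ of its factors are
strictly triangular. So for $|\alpha|=k$,
$$
\|F^\alpha\|\le\sum_{j<n}\binom kj(3n)^j(3\delta)^{k-j}.
$$
There are at most $n^{2k}$ such $\alpha$, and $3\delta n^4=\frac12$.
Summing first over $k$, we obtain
$$
\|f(T)\|\le\sum_{j<n}\frac{(3n^5)^j}{(1-3\delta n^4)^{j+1}}
=2\sum_{j<n}(6n^5)^j\le(24n^5)^{n-1}.\qedhere
$$
\end{proof}

The joint numerical range of a row contraction lies in the closed ball.
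Applying the theorem to $rT$ and letting $r\to1$, we recover the fact that
$C_n<\infty$.

\section{Overlapping and elimination of variables}\label{S:over}

In this section $m,N\ge2$, and $\cJ$ is an ideal of codimension at most $m$
in $\C[w_1,\dots,w_N]$. Congruences are taken modulo $\cJ$. For
$A\subset\{1,\dots,N\}$, let $\mathfrak B(A)$ be the set of polynomials
which involve only the variables $w_i$, $i\in A$, and are bounded by $1$ on
$\D^N$.

\begin{lemma}\label{L:split}
If $A$ and $A'$ are disjoint, then every $f\in\mathfrak B(A\cup A')$ is
congruent to a sum of at most $m$ products $gh$ with $g\in\mathfrak B(A)$
and $h\in\mathfrak B(A')$.
\end{lemma}

\begin{proof}
Let $w'$ stand for the variables indexed by $A'$. For $w'$ in the closed
polydisk, let $u(w')$ be the class of $f(\cdot,w')$ modulo $\cJ$. Apply
Lemma \ref{L:volume}, and put $g_i=f(\cdot,w'_i)$ and
$h_i(w')=\gamma_i(u(w'))$. Then $g_i\in\mathfrak B(A)$ and
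$h_i\in\mathfrak B(A')$. The polynomial $f-\sum g_ih_i$ lies in $\cJ$ for
each fixed value of $w'$. Hence its coefficients with respect to $w'$ lie
in $\cJ$, and so does the polynomial itself.
\end{proof}

Set $r=2\lceil8\log(m+1)\rceil$. We need the following case of the
Gilbert--Varshamov bound.

\begin{lemma}\label{L:code}
There is a family $\mathcal F$ of $m+1$ subsets of $\{1,\dots,r\}$ such
that $|I\setminus J|\ge r/8$ for all distinct $I,J\in\mathcal F$.
\end{lemma}

\begin{proof}
Let $r'=r/2$. By Hoeffding's inequality, a Hamming ball of radius $r'/4$
contains at most the fraction $e^{-r'/8}\le1/(m+1)$ of $\{0,1\}^{r'}$. A
greedy choice therefore gives $m+1$ words with mutual distances at least
$r'/4$. Assign to the word $x$ the subset $\{(i,x_i)\colon i\le r'\}$ of the
$r$-element set $\{1,\dots,r'\}\times\{0,1\}$.
\end{proof}

\begin{proposition}\label{P:elim}
Let $\Lambda$ be a linear functional on $\C[w_1,\dots,w_N]$ which vanishes
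on $\cJ$ and satisfies $|\Lambda(w^\alpha)|\le2^{-|\alpha|}$ for all
$\alpha$. Then for every polynomial $f$,
$$
|\Lambda(f)|\le\exp\bigl(c\,(\log m)^2\log N\bigr)\,\|f\|_{\D^N}.
$$
\end{proposition}

\begin{proof}
Let $\mu(s)$ be the supremum of $|\Lambda(f)|$ over $f\in\mathfrak B(A)$ and
$|A|\le s$. Cauchy's estimates give $\mu(s)\le2^s$.

Suppose that $f\in\mathfrak B(A)$ with $|A|\ge r$. Divide $A$ into blocks
$A_1,\dots,A_r$, each with at least $|A|/(2r)$ elements. By repeated use of
Lemma \ref{L:split}, $f$ is congruent to a sum of at most $m^{r-1}$ products
$g_1\cdots g_r$ with $g_i\in\mathfrak B(A_i)$.

Fix one such product and write $g_I=\prod_{i\in I}g_i$. The overlapping
space
$$
\Bigl\{(a_I)_{I\in\mathcal F}\in\C^{m+1}\colon
\sum_{I\in\mathcal F}a_Ig_I\equiv0\Bigr\}
$$
is nonzero, because $\cJ$ has codimension at most $m$. Take a nonzero
element and divide it by an entry of largest modulus. This gives
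$I\in\mathcal F$ and numbers $|b_J|\le1$ with
$g_I\equiv\sum_{J\ne I}b_Jg_J$. Multiplying by $g_{I^c}$, we find that
$$
g_1\cdots g_r\equiv\sum_{J\in\mathcal F\setminus\{I\}}b_J\,g_J\,g_{I^c}.
$$
The polynomial $g_Jg_{I^c}$ is bounded by $1$ on $\D^N$. It involves no
variable from a block $A_i$ with $i\in I\setminus J$, and such blocks
contain at least $|A|/16$ variables in all. Consequently
$$
\mu(s)\le\max\bigl\{2^r,\;m^r\mu(15s/16)\bigr\}.
$$
After at most $16\log N+1$ applications of this inequality we arrive at
$\mu(N)\le2^rm^{r(16\log N+1)}$, which proves the proposition.
\end{proof}

\section{Homogeneous functional models}\label{S:homog}

Let $\cP_k$ be the space of homogeneous polynomials of degree $k$ in $d$
variables, with the inner product and norm $\|\cdot\|_2$ of $\cH(k_d)$. Its
reproducing kernel is $\langle\lam,\zeta\rangle^k$. The norm dual to the
supremum norm is
$$
\|\psi\|_*=\sup\{|\langle f,\psi\rangle|\colon f\in\cP_k,\;
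\|f\|_\infty\le1\}.
$$
All three norms are invariant under unitary changes of variables.

We write $\widetilde\psi$ for the symmetric $k$-linear form of
$\psi\in\cP_k$, and we indicate repeated arguments by exponents. A theorem
of Banach \cite{Ban} states that
$|\widetilde f(\zeta_1,\dots,\zeta_k)|\le\|f\|_\infty$ for $f\in\cP_k$ and
unit vectors $\zeta_i$. It implies that
\begin{equation}\label{submult}
\|\psi_1\psi_2\|_*\le\|\psi_1\|_*\|\psi_2\|_*
\qquad(\psi_1\in\cP_a,\;\psi_2\in\cP_b).
\end{equation}
Indeed, the unit ball of $\|\cdot\|_*$ in $\cP_a$ is the absolutely convex
hull of the kernels $\langle\cdot,\zeta\rangle^a$ with $|\zeta|=1$, and the
inner product of $f$ with
$\langle\cdot,\zeta\rangle^a\langle\cdot,\eta\rangle^b$ is
$\widetilde f(\zeta^a,\eta^b)$.

\begin{definition}
The \emph{model space} $\cM(\psi)$ of $\psi\in\cP_k$ is the subspace of
$\cH(k_d)$ spanned by $\psi$ and its partial derivatives of all orders.
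\end{definition}

Let $\psi\ne0$. Then $\cM(\psi)$ contains nonzero polynomials of each
degree $0,\dots,k$, so $\dim\cM(\psi)\ge k+1$. The adjoint of the shift
$M_{\lam_j}$ acts on $\cP_i$, $i\ge1$, as $i^{-1}\partial_j$. Hence
$\cM(\psi)$ is invariant under these adjoints, and their restrictions
$A_1,\dots,A_d$ form a commuting solution of \eqref{gleason}. The
\emph{model tuple} $T=(A_1^*,\dots,A_d^*)$ is thus a commuting row
contraction, and
\begin{equation}\label{model}
\langle f(T)1,\psi\rangle=\langle f,\psi\rangle
\quad\text{for every polynomial }f .
\end{equation}

Our aim is to compare $\|\psi\|_*$ with $\|\psi\|_\infty$ in terms of
$\dim\cM(\psi)$ alone. We first do so with a loss that is exponential in
the degree, but with a small base.

\begin{proposition}\label{P:lossy}
For each $m\ge2$ there are numbers
$$
1\le Q\le\exp\bigl(c(\log m)^3\bigr),\qquad 2\le R\le c(\log m)^3
$$
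such that, for all $d$ and $k$, every $\psi\in\cP_k$ with
$\dim\cM(\psi)\le m$ satisfies
\begin{equation}\label{lossy}
\|\psi\|_*\le QR^k\|\psi\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\psi\ne0$. Its first derivatives span a space of
dimension at most $m$, so after a unitary change of variables $\psi$
involves at most $m$ of them. Setting the others equal to zero in $f$ does
not change $\langle f,\psi\rangle$. We may therefore assume that $d\le m$.
Let $T$ be the model tuple, and put
$$
N=16m^2,\qquad t=\lceil\log m\rceil,\qquad p=\lceil t\log N\rceil,\qquad
\rho=e^{3/2}\sqrt{pt}.
$$
Note that $\rho\le c(\log m)^{3/2}$.

\emph{Step 1: a random change of generators.} Let $U=(u_{ij})$ be an
$N\times d$ matrix with independent entries uniformly distributed on the
unit circle, and set $S_i=\sum_ju_{ij}T_j$. We claim that with positive
probability
\begin{equation}\label{good}
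U^*U\ge\tfrac N2I\qquad\text{and}\qquad
\|S^\alpha\|\le\rho^t\quad\text{whenever }|\alpha|=t .
\end{equation}
The expected value of $\|N^{-1}U^*U-I\|_{\rm HS}^2$ is
$d(d-1)/N\le1/16$. So the first condition fails with probability at most
$1/4$.

For the second, fix $\alpha$ with $|\alpha|=t$ and expand each
$S_i^{\alpha_i}$ by the multinomial theorem. Distinct monomials in the
$u_{ij}$ are orthonormal, and a multinomial coefficient of order $\alpha_i$
is at most $\alpha_i!$. Therefore
$$
\E\|S^\alpha\|_{\rm HS}^2\le\alpha!\sum_{j_1,\dots,j_t}
\|T_{j_1}\cdots T_{j_t}\|_{\rm HS}^2\le t!\,m,
$$
where the last step uses that $T$ is a row contraction on a space of
dimension at most $m$.

By Weissler's inequality \cite{We}, in the polydisk form given in
\cite{Bay}, a homogeneous holomorphic polynomial $P$ of degree $t$
satisfies $\|P\|_{L^{2p}}\le p^{t/2}\|P\|_{L^2}$ on a torus of any
dimension. Minkowski's inequality extends this to polynomials with values
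in a Hilbert space. By Markov's inequality, then,
$$
\|S^\alpha\|\le e\,p^{t/2}(t!\,m)^{1/2}\le\rho^t
$$
outside an event of probability $e^{-2p}$. There are at most $N^t$ choices
of $\alpha$, and $N^te^{-2p}\le N^{-t}<1/4$. The claim follows.

\emph{Step 2: transfer to the polydisk.} Fix $U$ satisfying \eqref{good}.
We also have $\|S_i\|\le\sqrt d\le\sqrt m$. Cutting a monomial into pieces
of degree $t$ and a shorter remainder, we get
$\|S^\alpha\|\le m^{t/2}\rho^{|\alpha|}$ for all $\alpha$. Consider the
functional
$$
\Lambda(h)=\frac{\langle h(S/2\rho)1,\psi\rangle}{m^{t/2}\|\psi\|_2}.
$$
It vanishes on the ideal $\{h\colon h(S/2\rho)1=0\}$, which has codimension
at most $m$, and it satisfies $|\Lambda(w^\alpha)|\le2^{-|\alpha|}$.

The matrix $V=(U^*U)^{-1}U^*$ has norm at most $\sqrt{2/N}$. So it maps
$\D^N$ into $\sqrt2\,\B^d$, and $T_j=\sum_iV_{ji}S_i$. Given $f\in\cP_k$,
put $g(w)=f(Vw)$. Then
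$$
\|g\|_{\D^N}\le2^{k/2}\|f\|_\infty,\qquad f(T)=(2\rho)^kg(S/2\rho).
$$
Now \eqref{model} and Proposition \ref{P:elim} yield
\begin{equation}\label{half}
\|\psi\|_*\le Q_1R_1^k\|\psi\|_2,\quad\text{where}\quad
Q_1=\exp\bigl(c(\log m)^3\bigr),\quad R_1=2\sqrt2\,\rho .
\end{equation}

\emph{Step 3: duality.} Since $\|\psi\|_2^2\le\|\psi\|_*\|\psi\|_\infty$,
inequality \eqref{half} gives $\|\psi\|_2\le Q_1R_1^k\|\psi\|_\infty$.
Substituting this back into \eqref{half}, we obtain \eqref{lossy} with
$Q=Q_1^2$ and $R=R_1^2$.
\end{proof}

The factor $R^k$ is harmless for polynomials that are close to a single
kernel function. The next lemma shows that directional derivatives of high
order are close enough.

\begin{lemma}\label{L:local}
Let $\psi\in\cP_k$, where $k\ge1$, $\|\psi\|_\infty\le1$ and
$\dim\cM(\psi)\le m$. Let $0\le a\le k/(4R^2)$ be an integer, and for a unit
vector $y$ put $\psi_y(\lam)=\widetilde\psi(\lam^a,y^{k-a})$. Then
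$\|\psi_y\|_*\le2mQ$.
\end{lemma}

\begin{proof}
We may assume that $\psi\ne0$, that $d\ge2$ and that $y=(1,0,\dots,0)$.
Write $\lam=(\lam_1,\lam')$. Then
$$
\psi=\sum_{j=0}^k\binom kj\lam_1^{k-j}\beta_j(\lam'),\qquad
\psi_y=\sum_{j=0}^a\binom aj\lam_1^{a-j}\beta_j(\lam'),
$$
where $\beta_j(\lam')=\widetilde\psi(y^{k-j},(0,\lam')^j)$. Each $\beta_j$
is the restriction of an element of $\cM(\psi)$ to a hyperplane, so
$\dim\cM(\beta_j)\le m$.

Apply Cauchy's estimate in $\lam_1$ at points with $|\lam_1|^2=1-j/k$ and
$|\lam'|^2=j/k$. Together with the inequality
$\binom kj(j/k)^j(1-j/k)^{k-j}\ge1/(k+1)$, it gives
$$
\|\beta_j\|_\infty^2\le(k+1)\binom kj^{-1}.
$$
Now let $f\in\cP_a$ with $\|f\|_\infty\le1$, and write
$f=\sum_j\binom aj\lam_1^{a-j}f_j(\lam')$. In the same way,
$\|f_j\|_\infty^2\le(k+1)\binom aj^{-1}$. The formula for the norms of
monomials shows that
$\langle f,\psi_y\rangle=\sum_j\binom aj\langle f_j,\beta_j\rangle$. Applying
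\eqref{lossy} to each $\beta_j$, we conclude that
$$
|\langle f,\psi_y\rangle|
\le(k+1)Q\sum_{j=0}^aR^j\binom aj^{1/2}\binom kj^{-1/2}
\le mQ\sum_{j\ge0}\Bigl(R\sqrt{a/k}\Bigr)^j\le2mQ.\qedhere
$$
\end{proof}

\begin{theorem}\label{T:homog}
There is a function $H(m)=\exp(c(\log m)^{10})$ such that, for all $m\ge2$
and all $d$ and $k$, every $\psi\in\cP_k$ with $\dim\cM(\psi)\le m$
satisfies
$$
\|\psi\|_*\le H(m)\,\|\psi\|_\infty .
$$
\end{theorem}

\begin{proof}
Fix $m$. For $k<m$ let $\Pi(k)$ be the supremum of $\|\psi\|_*$ over
$\psi\in\cP_k$ with $\|\psi\|_\infty\le1$ and $\dim\cM(\psi)\le m$. If
$k<4R^2$, then $\Pi(k)\le QR^{4R^2}$ by \eqref{lossy}.

Suppose that $k\ge4R^2$, and let $a=\lfloor k/(4R^2)\rfloor$, so that
$a\ge k/(8R^2)$. The polynomials $\psi_y$ of Lemma \ref{L:local} belong to
$\cM(\psi)$. Applying Lemma \ref{L:volume} to $y\mapsto\psi_y$ on the unit
sphere, we get
\begin{equation}\label{cross}
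\widetilde\psi(\lam^a,y^{k-a})=\sum_{i=1}^s\psi_{y_i}(\lam)\,\ell_i(y),
\qquad s\le m,
\end{equation}
where $\ell_i(y)=\gamma_i(\psi_y)$ and $\|\ell_i\|_\infty\le1$. By
homogeneity \eqref{cross} holds for all $y\in\C^d$.

Every linear functional on $\cP_a$ is a linear combination of point
evaluations. Hence $\ell_i$ is a linear combination of polynomials
$y\mapsto\widetilde\psi(\lam^a,y^{k-a})$. It follows that
$\ell_i\in\cP_{k-a}\cap\cM(\psi)$, and so $\dim\cM(\ell_i)\le m$.

Setting $y=\lam$ in \eqref{cross} gives $\psi=\sum_i\psi_{y_i}\ell_i$. By
\eqref{submult} and Lemma \ref{L:local},
$$
\Pi(k)\le2m^2Q\,\Pi(k-a).
$$
After at most $8R^2\log m+1$ such steps the degree falls below $4R^2$. Thus
$$
\Pi(k)\le(2m^2Q)^{8R^2\log m+1}\,QR^{4R^2}
\le\exp\bigl(c(\log m)^{10}\bigr).\qedhere
$$
\end{proof}

\begin{corollary}\label{C:homog}
Let $T$ be a commuting row contraction on $\C^n$, $n\ge2$. Then
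$\|f(T)\|\le H(n(k+1))\,\|f\|_\infty$ for every $f\in\cP_k$.
\end{corollary}

\begin{proof}
For unit vectors $x,y\in\C^n$ let
$$
\psi(\lam)=\bigl\langle(\lam_1T_1^*+\dots+\lam_dT_d^*)^ky,x\bigr\rangle .
$$
This is the part of degree $k$ of a function of the form \eqref{obs}. We
have $\|\psi\|_\infty\le1$ and
$\langle f,\psi\rangle=\langle f(T)x,y\rangle$. Since the $T_j$ commute,
each derivative of $\psi$ of order $i$ has the form
$\langle(\sum\lam_jT_j^*)^{k-i}y',x\rangle$ with $y'\in\C^n$. Hence
$\dim\cM(\psi)\le n(k+1)$, and Theorem \ref{T:homog} applies.
\end{proof}

The following example proves the lower bound in Theorem \ref{T:main}. It
also shows that $H$ cannot be replaced by a polynomial.

\begin{example}\label{E:det}
Identify $\C^{\nu^2}$ with the space of $\nu\times\nu$ matrices and let
$\psi$ be the determinant. The space $\cM(\psi)$ is spanned by $1$ and the
minors, so its dimension is
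$\sum_j\binom\nu j^2=\binom{2\nu}\nu\le4^\nu$.

The determinant is a signed sum of $\nu!$ monomials, each of squared norm
$1/\nu!$. Thus $\|\psi\|_2=1$, and the model tuple satisfies
$\|\psi(T)\|\ge1$ by \eqref{model}. On the other hand, the squares of the
singular values of a matrix in the unit ball add up to at most $1$. The
inequality between the arithmetic and geometric means gives
$\|\psi\|_\infty\le\nu^{-\nu/2}$. Therefore $C_n\ge\nu^{\nu/2}$ for
$n\ge4^\nu$.
\end{example}

\section{Polynomials of arbitrary degree}\label{S:general}

Corollary \ref{C:homog} gives a bound of the form \eqref{upper} for
polynomials whose degree is at most a fixed power of $n$. We now reduce the
general case to this one.

Call a row contraction \emph{strict} if $I-\sum T_jT_j^*$ is positive
definite. Approximation by dilates and Taylor polynomials shows that $C_n$
is also the supremum of $\|f(T)\|$ over strict commuting row contractions
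of size at most $n$ and holomorphic $f$ with $\|f\|_\infty\le1$.

The Cayley transform
$$
w=i\,\frac{1+\lam_1}{1-\lam_1},\qquad y=\frac{\lam'}{1-\lam_1}
$$
maps $\B^d$ onto the Siegel domain $\cU=\{(w,y)\colon\im w>|y|^2\}$. We call
\begin{equation}\label{height}
\im w-|y|^2=\frac{1-|\lam|^2}{|1-\lam_1|^2}
\end{equation}
the \emph{height} of a point. For a commuting tuple
$(W,Y)=(W,Y_2,\dots,Y_d)$ of matrices, define a linear map on matrices by
$$
\Delta(X)=\frac{WX-XW^*}{2i}-\sum_jY_jXY_j^* .
$$
If $(W,Y)$ is the Cayley transform of $T$, then
$$
\Delta(I)=(I-T_1)^{-1}\Bigl(I-\sum_jT_jT_j^*\Bigr)(I-T_1^*)^{-1}.
$$
So strict row contractions correspond exactly to tuples with
$\Delta(I)>0$.

\begin{lemma}\label{L:renorm}
Let $(W,Y)$ be a commuting tuple on $\C^n$ with $\Delta(I)>0$, all of whose
joint eigenvalues have height at least $1$. Put $\eta=1/(13n^2)$. Then
there is a matrix $X$ with $I\le X\le13n^2I$ and $\Delta(X)>\eta X$.
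\end{lemma}

\begin{proof}
For $t\ge0$ the map $e^{-t\Delta}$ is the composition of
$X\mapsto e^{itW/2}Xe^{-itW^*/2}$ with the exponential of
$X\mapsto t\sum Y_jXY_j^*$. It is therefore completely positive. Moreover,
$$
e^{-t\Delta}(I)=I-\int_0^te^{-s\Delta}(\Delta(I))\,ds\le I,
$$
so $\|e^{-t\Delta}\|\le1$ with respect to the operator norm on matrices.

The eigenvalues of $\Delta$ are the numbers
$(w-\overline{\hat w})/2i-\langle y,\hat y\rangle$, where $(w,y)$ and
$(\hat w,\hat y)$ are joint eigenvalues. The real part of such a number is
the mean of the two heights plus $|y-\hat y|^2/2$, and hence is at least
$1$. Thus the eigenvalues $z_0,\dots,z_{n^2-1}$ of $E=e^{-\Delta}$ have
modulus at most $1/e$.

By the Cayley--Hamilton theorem and Newton's interpolation formula,
$$
E^k=\sum_{j<n^2}a_j\prod_{i<j}(E-z_i),
$$
where $a_j$ is the divided difference of $z^k$ at $z_0,\dots,z_j$. We have
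$|a_j|\le\binom kje^{j-k}$ and $\|E-z_i\|\le2$. Hence
$$
\|E^k\|\le e^{-k}\sum_{j<n^2}\binom kj(2e)^j
\le(4e)^{n^2}\Bigl(\frac3{2e}\Bigr)^k .
$$
For $k=6n^2$ this is less than $1/2$. Consequently
$\int_0^\infty\|e^{-t\Delta}\|\,dt\le12n^2$. The matrix
$X=I+\int_0^\infty e^{-t\Delta}(I)\,dt$ then satisfies $I\le X\le13n^2I$ and
$\Delta(X)=\Delta(I)+I>\eta X$.
\end{proof}

In the coordinates of the ball, the translation
$(w,y)\mapsto(w+i\eta,y)$ becomes the map
$$
\tau(\lam)=\frac{2\lam+\eta(1-\lam_1)(1,0,\dots,0)}{2+\eta(1-\lam_1)} .
$$

\begin{lemma}\label{L:approx}
Let $f$ be holomorphic on $\B^d$ with $\|f\|_\infty\le1$. Put
$g=(1-\lam_1)f$, $G=g\circ\tau$ and $\varepsilon=1/(8n^2)$. Then there are an
integer $K\le cn^9$, depending only on $n$, and polynomials $P_k\in\cP_k$
with $\|P_k\|_\infty\le2$ such that
$$
\Bigl\|G-\sum_{k=0}^KP_k\Bigr\|_\infty\le\varepsilon .
$$
\end{lemma}

\begin{proof}
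The map $\tau$ is holomorphic and bounded by $5$ on $2\B^d$, so it has
Lipschitz constant at most $5$ on $\B^d$. Put $\sigma=\varepsilon/6$ and
$\delta=\varepsilon\eta\sigma^2/16$, and define $r$ by $5(1-r)=\delta$. For
$\lam\in\B^d$ the points $\zeta=\tau(\lam)$ and $\xi=\tau(r\lam)$ satisfy
$|\zeta-\xi|\le\delta$.

If $|1-\zeta_1|\le\sigma$, then
$|g(\zeta)|+|g(\xi)|\le2\sigma+\delta\le\varepsilon/2$. Suppose instead that
$|1-\zeta_1|>\sigma$. Since $\zeta$ has height at least $\eta$, formula
\eqref{height} shows that the ball of radius $\eta\sigma^2/2$ about $\zeta$
lies in $\B^d$. As $|g|\le2$, the Schwarz lemma gives
$$
|g(\zeta)-g(\xi)|\le\frac{8\delta}{\eta\sigma^2}=\frac\varepsilon2 .
$$
In both cases $|G(\lam)-G(r\lam)|\le\varepsilon/2$.

Let $P_k$ be the homogeneous part of degree $k$ of $G(r\lam)$, so that
$\|P_k\|_\infty\le2r^k$. Let $K$ be the least positive integer with
$2r^{K+1}/(1-r)\le\varepsilon/2$. Since $1-r$ is a constant multiple of
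$n^{-8}$, we have $K\le cn^9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
In view of Example \ref{E:det}, only \eqref{upper} remains. Let $T$ be a
strict commuting row contraction on $\C^n$, $n\ge2$, with Cayley transform
$(W,Y)$, and let $\|f\|_\infty\le1$.

Consider the automorphisms of $\cU$ given by
$$
(w,y)\mapsto(w-2i\langle y,v\rangle+i|v|^2-s,\;y-v),\qquad
(w,y)\mapsto(w/h,\;y/\sqrt h),
$$
where $v\in\C^{d-1}$, $s\in\mathbb R$ and $h>0$. Those of the first kind
preserve heights and $\Delta(I)$, and those of the second kind divide both
by $h$. Use them to move a joint eigenvalue of least height to $(i,0)$, and
compose $f$ with the inverse automorphism. We may thus assume that all
joint eigenvalues have height at least $1$ and that $0$ is a joint
eigenvalue of $T$.

With $g=(1-\lam_1)f$ we have
$$
f(T)=f(T)T_1+g(T).
$$
The contraction $T_1$ is singular. Its range is a proper invariant subspace
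of $T$, on which $T$ is again a strict row contraction. Therefore
$\|f(T)T_1\|\le C_{n-1}$.

To estimate $g(T)$, take $X$ from Lemma \ref{L:renorm} and set
$$
W'=X^{-1/2}WX^{1/2}-i\eta I,\qquad Y'_j=X^{-1/2}Y_jX^{1/2}.
$$
Then
$$
\im W'-\sum_jY_j'Y_j'^*=X^{-1/2}\Delta(X)X^{-1/2}-\eta I>0 .
$$
So $(W',Y')$ is the Cayley transform of a strict commuting row contraction
$T'$, and $\tau(T')=X^{-1/2}TX^{1/2}$. It follows that
$g(T)=X^{1/2}G(T')X^{-1/2}$. By Lemma \ref{L:approx} and Corollary
\ref{C:homog},
$$
\|g(T)\|\le4n\|G(T')\|
\le4n\bigl(\varepsilon C_n+2(K+1)H(n(K+1))\bigr)\le\frac{C_n}{2n}+M_n,
$$
where $M_n=\exp(c(\log n)^{10})$.

Taking the supremum over $T$ and $f$, we get
$C_n\le C_{n-1}+C_n/(2n)+M_n$. Since $C_n$ is finite by Theorem
\ref{T:convex}, this implies that
$$
\frac{C_n}{n}\le\frac{C_{n-1}}{n-1}+M_n .
$$
As $C_1=1$ and $M_n$ increases with $n$, we conclude that
$C_n\le n(1+nM_n)$. This is \eqref{upper}.
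\end{proof}

Theorem \ref{T:main} has the following consequences for interpolation and
dilation. In both, the bound is independent of $d$.

\begin{corollary}\label{C:appl}
Let $n\ge2$.
\begin{enumerate}
\item If $f\in H^\infty(\B^d)$ with $\|f\|_\infty\le1$, and
$\zeta_1,\dots,\zeta_n$ are points of $\B^d$, then there is a multiplier of
$\cH(k_d)$ of norm at most $\exp(c(\log n)^{10})$ which agrees with $f$ at
these points.
\item If $T$ is a commuting row contraction on $\C^n$, then there is an
invertible $X$ with $\|X\|\|X^{-1}\|\le\exp(c(\log n)^{10})$ such that
$X^{-1}TX$ dilates to a commuting normal tuple with spectrum in the unit
sphere.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $T$ be the compression of the shift to the span of the kernel
functions $k_d(\cdot,\zeta_i)$. Then $\|f(T)\|\le C_n$, which says that
$$
\left[\frac{C_n^2-f(\zeta_i)\overline{f(\zeta_j)}}
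{1-\langle\zeta_i,\zeta_j\rangle}\right]_{i,j=1}^n\ge0 .
$$
By the Nevanlinna--Pick theorem for $\cH(k_d)$ \cite{AM,BTV}, positivity of
this matrix is equivalent to the existence of $S\in\cS_d$ with
$C_nS(\zeta_i)=f(\zeta_i)$ for all $i$.

For (2), the unital homomorphism $f\mapsto f(T)$ on the ball algebra has
norm at most $C_n$. Its $n^2$ matrix entries are linear functionals, so its
completely bounded norm is at most $n^2C_n$. By Paulsen's similarity
theorem, a similarity of condition number at most $n^2C_n$ makes it
completely contractive. Arveson's dilation theorem then provides the normal
dilation; see \cite[Chapters 7 and 9]{Pa} for both theorems.
\end{proof}

\begin{remark}
We have not determined the exact order of $\log C_n$, and we do not expect
the exponent $10$ to be sharp. The Euclidean structure of the ball is used
in Proposition \ref{P:lossy} and Lemma \ref{L:local}, and its automorphisms
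are used in the present section. We do not know whether a bound of the form
\eqref{upper} holds uniformly over all polydisks, or over all convex
domains. There Theorem \ref{T:convex} is the best that we can prove.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Complete Nevanlinna--Pick
kernels}, J. Funct. Anal. \textbf{175} (2000), 111--124.

\bibitem{ASS} M. Agrawal, C. Saha and N. Saxena, \emph{Quasi-polynomial
hitting-set for set-depth-$\Delta$ formulas}, Proc. 45th ACM Symposium on
Theory of Computing, 2013.

\bibitem{Ar} W. Arveson, \emph{Subalgebras of $C^*$-algebras III:
Multivariable operator theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{BBF} J. A. Ball, V. Bolotnikov and Q. Fang,
\emph{Transfer-function realization for multipliers of the Arveson space},
J. Math. Anal. Appl. \textbf{333} (2007), 68--92.

\bibitem{BTV} J. A. Ball, T. T. Trent and V. Vinnikov, \emph{Interpolation
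and commutant lifting for multipliers on reproducing kernel Hilbert
spaces}, Oper. Theory Adv. Appl. \textbf{122}, Birkh\"auser, 2001, 89--138.

\bibitem{Ban} S. Banach, \emph{\"Uber homogene Polynome in $(L^2)$}, Studia
Math. \textbf{7} (1938), 36--44.

\bibitem{Bay} F. Bayart, \emph{Hardy spaces of Dirichlet series and their
composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.

\bibitem{CKMR} M. Christandl, R. K\"onig, G. Mitchison and R. Renner,
\emph{One-and-a-half quantum de Finetti theorems}, Comm. Math. Phys.
\textbf{273} (2007), 473--498.

\bibitem{Cr} M. Crouzeix, \emph{Numerical range and functional calculus in
Hilbert space}, J. Funct. Anal. \textbf{244} (2007), 668--690.

\bibitem{Dr} S. W. Drury, \emph{A generalization of von Neumann's inequality
to the complex ball}, Proc. Amer. Math. Soc. \textbf{68} (1978), 300--304.

\bibitem{FSS} M. A. Forbes, R. Saptharishi and A. Shpilka, \emph{Hitting
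sets for multilinear read-once algebraic branching programs, in any order},
Proc. 46th ACM Symposium on Theory of Computing, 2014.

\bibitem{HRS} M. Hartz, S. Richter and O. M. Shalit, \emph{von Neumann's
inequality for row contractive matrix tuples}, Math. Z. \textbf{301} (2022),
3877--3894.

\bibitem{Kiri} R. Kiri, \emph{Von Neumann type inequalities for NC operator
balls}, preprint, 2026, arXiv:2610.20355.

\bibitem{vN} J. von Neumann, \emph{Eine Spektraltheorie f\"ur allgemeine
Operatoren eines unit\"aren Raumes}, Math. Nachr. \textbf{4} (1951),
258--281.

\bibitem{NW} N. Nisan and A. Wigderson, \emph{Lower bounds on arithmetic
circuits via partial derivatives}, Comput. Complexity \textbf{6} (1996/97),
217--234.

\bibitem{Pa} V. Paulsen, \emph{Completely Bounded Maps and Operator
Algebras}, Cambridge University Press, 2002.

\bibitem{Va} N. Th. Varopoulos, \emph{On an inequality of von Neumann and an
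application of the metric theory of tensor products to operators theory},
J. Funct. Anal. \textbf{16} (1974), 83--100.

\bibitem{We} F. B. Weissler, \emph{Logarithmic Sobolev inequalities and
hypercontractive estimates on the circle}, J. Funct. Anal. \textbf{37}
(1980), 218--234.

\end{thebibliography}

\end{document}
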